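\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\conf}{\operatorname{conf}}

\title{Minimax and Adaptive Rates for Conformal Prediction Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely a distribution free prediction region can approximate the smallest region with the required coverage. For a $\beta$-H\"older density on $\R^d$ with margin exponent $\gamma$, Lei, Robins and Wasserman obtained the rate $(\log n/n)^{\beta\gamma/(2\beta+d)}+(\log n/n)^{1/2}$, with $\beta$ known and under a two-sided margin condition. We bound the risk with neither logarithm and with only one side of the condition, and we prove matching lower bounds when $\beta\gamma\le d$ or $\gamma=1$. In the remaining range the exponent can sometimes be improved, and our region attains every exponent that any method attains. We then construct a single region that uses neither $\beta$ nor $\gamma$. It attains the minimax rate when $\beta\gamma<d$, and for regular contours of any smoothness when $d\ge2$. Otherwise it loses at most a logarithmic factor, which we show to be unavoidable for a family of parameters starting at $\beta\gamma=d$. Parallel results hold for the excess volume.
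\end{abstract}

\section{Introduction}

\subsection{Prediction regions and density level sets}

Let $Y_1,\dots,Y_{n+1}$ be independent draws from a distribution $P$ on $\R^d$, and fix $\alpha\in(0,1)$. A prediction region $C_n$ is a Borel set, computed from the first $n$ draws, that is meant to contain the last one. Suppose that $P$ has a density $p$ and that $t>0$ satisfies $P(p\ge t)=1-\alpha$. Then the level set
\[
C^*=\{y:p(y)\ge t\}
\]
has the least Lebesgue measure $\mu$ among sets of probability at least $1-\alpha$. It is the natural target for $C_n$. Both the density $p$ and the cut-off $t$ are unknown.

\subsection{Validity and efficiency}

We call $C_n$ \emph{valid} if $\PP(Y_{n+1}\in C_n)\ge1-\alpha$ for every $P$ and every $n$. Efficiency is measured by the symmetric difference and the excess volume,
\[
R(C)=\mu(C\triangle C^*),\qquad \cE(C)=\mu(C)-\mu(C^*).
\]
The two are linked by the excess mass loss $H(C)=\int_{C\triangle C^*}|p-t|$. Splitting this integral over $C\setminus C^*$ and $C^*\setminus C$ gives
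\begin{equation}\label{eq:id}
t\,\cE(C)=H(C)+P(C)-(1-\alpha).
\end{equation}

\subsection{This paper}

Write
\[
\eps_n=n^{-\beta/(2\beta+d)},\qquad \bar\eps_n=(\log n/n)^{\beta/(2\beta+d)},\qquad \nu=\min(\beta,1).
\]
Lei, Robins and Wasserman \cite{LRW11,LRW13} constructed a valid region whose loss $R$ is at most of order $\bar\eps_n^{\gamma}+\sqrt{\log n/n}$ with probability $1-O(n^{-\lambda})$. Their bandwidth depends on the smoothness $\beta$, and they bound the mass near the contour from both sides by a power $\gamma$. They attributed the logarithm to the estimation of $t$, and they left the theory of data driven bandwidths open.

The strongest statement one could hope for is that a single valid region has risk of order $\eps_n^\gamma+n^{-1/2}$ for all $\beta$ and $\gamma$, and that this order is always the best possible. We prove this when $\beta\gamma<d$, and we show that both halves of it fail in general. Only the upper margin bound is assumed.

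\begin{enumerate}
\item With $\beta$ known, a valid region has risk $O(\eps_n^\gamma+n^{-1/2})$ and expected excess volume $O(\eps_n^{1+\gamma}+n^{-(1+\nu)/2})$ (Theorem~\ref{thm:known}). Both rates are minimax, at every $\alpha$, if $\beta\gamma\le d$ or $\gamma=1$ (Theorem~\ref{thm:lower}).
\item In the remaining range, the same region attains every power of $\eps_n$ that any method attains (Theorem~\ref{thm:rest}). For $d=1$ we compute the exponent (Proposition~\ref{prop:d1}).
\item One valid region, which uses neither $\beta$ nor $\gamma$, attains the rates in item 1 if $\beta\gamma<d$, or if $d\ge2$ and the contour is regular. In all other cases it attains them with $\bar\eps_n$ in place of $\eps_n$ (Theorem~\ref{thm:adapt}).
\item For a family of parameters with $\beta\gamma\ge d$, no adaptive method can avoid this logarithm (Theorem~\ref{thm:price}).
\end{enumerate}
The main cases are listed below for the loss $R$. Every entry is matched by a lower bound.

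\begin{center}
\begin{tabular}{lcc}
\hline
Case & $\beta$ known & $\beta$ unknown\\
\hline
$\beta\gamma<d$ & $\eps_n^\gamma+n^{-1/2}$ & $\eps_n^\gamma+n^{-1/2}$\\
regular contour, $d\ge2$, any $\beta>1$ & $\eps_n$ & $\eps_n$\\
$\gamma=1$, $\beta\ge d$ ($\beta\ge d+1$ for odd $d\ge3$) & $\eps_n$ & $\bar\eps_n$\\
$d=1$, $\beta\gamma>1$, $k=\lfloor1/\gamma\rfloor$ & $\eps_n^{1/k}$ & $\bar\eps_n^{1/k}$\\
\hline
\end{tabular}
\end{center}

\subsection{Related work}

Conformal prediction is due to Vovk, Gammerman and Shafer \cite{VGS05}, and we use its split form \cite{PPVG02}. The closest recent work is that of Ohn \cite{Ohn26}, who treats the problem with covariates, for known $\beta\ge1$ and a two-sided margin condition of exponent one. He proves the analogues of the lower bounds $\eps_n$ for $R$ and $\eps_n^2$ for $H$, and attains the latter up to logarithmic factors. He also uses the identity \eqref{eq:id}. We have no covariates, but we close the logarithmic gap, allow all $\beta$ and $\gamma$, and adapt to both.

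Level sets at a \emph{known} level were studied by Polonik \cite{Pol95}, Tsybakov \cite{Tsy97} and Rigollet and Vert \cite{RV09}. The last authors obtain the rate $\eps_n^{1+\gamma}$ for $H$ with $\beta$ known, and lower bounds for $\beta\gamma\le1$. Our use of pointwise rather than uniform error bounds comes from their work and from Audibert and Tsybakov \cite{AT07}. Exact asymptotics for a fixed regular density are given in \cite{Cad06,SW10}. An unknown threshold is handled through nested sets in set-valued classification \cite{CDH21}, and we borrow that idea.

Adaptive level set estimation in the Hausdorff metric is treated in \cite{SSN09}, and selection among conformal regions by volume in \cite{YK21}. In classification, aggregation on a hold-out sample can adapt without a logarithmic loss \cite{Lec07}. The usual hold-out remainder is of order $n^{-(1+\gamma)/(2+\gamma)}$ or larger, which is negligible only when $\beta\gamma<d$. We go beyond this range by smoothing the hold-out sample. Our selection rule is related to Lepski's method \cite{Lep90} and to stagewise aggregation \cite{BS07}. The lower bound for adaptation follows the constrained risk argument of \cite{Lep90,BL96}.

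Section~\ref{sec:conf} recalls conformal prediction. Section~\ref{sec:kde} gives the rates for known smoothness, and Section~\ref{sec:bw} treats the choice of bandwidth. Section~\ref{sec:concl} lists what remains open, and Section~\ref{sec:proofs} contains the proofs.

\section{Conformal prediction}\label{sec:conf}

Let $q:\R^d\to\R$ be a score, and let $\mathbf Y$ be a sample of size $m$ from $P$ that is independent of $q$. Put $k=\lceil(m+1)(1-\alpha)\rceil$, let $s$ be the $k$th largest value of $q$ on $\mathbf Y$, and define
\[
\conf(q,\mathbf Y)=\{y:q(y)\ge s\}.
\]
If $k>m$ the region is $\R^d$. By exchangeability it is valid, whatever $q$ and $P$ are.

Suppose that $k\le m$ and that the sets $\{q=s\}$ are $P$-null. Then $P(\conf(q,\mathbf Y))$ is distributed as the $k$th order statistic of $m$ uniform variables. By Hoeffding's inequality, the coverage error $\delta=P(\conf(q,\mathbf Y))-(1-\alpha)$ satisfies
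\begin{equation}\label{eq:beta}
0\le\E\delta\le\frac1{m+1},\qquad \PP\Big(|\delta|>\sqrt{x/m}+2/m\Big)\le2e^{-2x}\quad(x>0).
\end{equation}

\section{Kernel density estimation}\label{sec:kde}

\subsection{The estimator}

Fix a real even kernel $K$ whose Fourier transform is infinitely differentiable, compactly supported and equal to one near the origin. Then $K$ decays rapidly, $\int K=1$, and all its higher moments vanish. For a sample of size $m$ put
\[
K_h=h^{-d}K(\cdot/h),\qquad \hat p_h(y)=\frac1m\sum_{i=1}^mK_h(y-Y_i),\qquad \sigma_h=(mh^d)^{-1/2}.
\]
The function $\hat p_h$ is real analytic and not constant. Hence the sets $\{\hat p_h=s\}$ are Lebesgue-null, and \eqref{eq:beta} applies to all our scores when $P$ has a density.

When $\beta$ is known, split the data into two parts of size $m=\lfloor n/2\rfloor$. Compute $\hat p_h$ from the first part with $h=n^{-1/(2\beta+d)}$, and calibrate it on the second. Call the resulting valid region $C_n^\beta$.

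\subsection{Assumptions}

Let $\ell=\lceil\beta\rceil-1$. The H\"older class $\Sigma(\beta,L)$ consists of the functions whose partial derivatives of orders $0,\dots,\ell$ are bounded by $L$, those of order $\ell$ being $(\beta-\ell)$-H\"older with constant $L$.

\medskip
\noindent\textbf{Assumption A1.} The density $p$ belongs to $\Sigma(\beta,L)$.

\smallskip
\noindent\textbf{Assumption A2.} There is $t\ge t_0$ with $P(p\ge t)=1-\alpha$, and
\[
\mu\{|p-t|\le u\}\le c_0u^\gamma\qquad(0<u\le u_0).
\]

Here $0<u_0\le\min(1,t_0/2)$. A \emph{class} $\cP(\beta,\gamma)$ is the set of densities satisfying A1 and A2 for one choice of the constants $L,t_0,c_0,u_0$. A statement holds \emph{for wide classes} if it holds whenever $L,c_0$ are large enough and $t_0,u_0$ are small enough. Lemma~\ref{lem:geom} shows that the classes are empty when $\gamma\nu>1$, so we assume $\gamma\nu\le1$ throughout.

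The assumptions of \cite{LRW11} imply A1 and A2. Their two-sided margin condition is imposed on all intervals of levels near $t$, and by additivity this forces $\gamma=1$, as is also noted in \cite{Ohn26}. The journal version \cite{LRW13} imposes it at the level $t$ only.

We make no assumption on the tails of $p$, and a conformal region can be huge on an event of tiny probability. So we truncate the losses when we take expectations. With $M=2/t_0$, define
\[
\mathsf R(C_n)=\sup_p\E[R(C_n)\wedge1],\qquad \mathsf V(C_n)=\sup_p\E[\cE(C_n)\wedge M],
\]
where the suprema run over the class under discussion. The notation $\lesssim$ hides constants that do not depend on $n$ or on the density within the class.

\subsection{Asymptotic properties}

\begin{theorem}\label{thm:known}
On every class $\cP(\beta,\gamma)$,
\[
\mathsf R(C_n^\beta)\lesssim\eps_n^\gamma+n^{-1/2},\qquad \mathsf V(C_n^\beta)\lesssim\eps_n^{1+\gamma}+n^{-(1+\nu)/2}.
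\]
\end{theorem}

Thus estimating the cut-off costs no logarithm. It contributes the second terms, which can dominate only when $d=1$ and $\beta<1/2$.

For the lower bounds we single out the exponents produced by a simple polynomial.

\begin{definition}
The pair $(\beta,\gamma)$ is \emph{polynomial} if $\gamma=\sum_{i=1}^d1/k_i\le1$ for some positive integers $k_i\le\beta$, which must be even when $d\ge2$.
\end{definition}

Polynomial pairs have $\beta\gamma\ge d$. The pair $(\beta,1)$ is polynomial for $\beta\ge d$ if $d=1$ or $d$ is even: take all $k_i=d$. For odd $d\ge3$ it is polynomial for $\beta\ge d+1$: take $(d+1)/2$ of the $k_i$ equal to $d+1$ and the others equal to $d-1$.

\begin{theorem}\label{thm:lower}
Suppose that $\beta\gamma\le d$, or $\gamma=1$, or $(\beta,\gamma)$ is polynomial. For wide classes $\cP(\beta,\gamma)$ and large $n$,
\[
\inf_{C_n}\mathsf R(C_n)\gtrsim\eps_n^\gamma+n^{-1/2},\qquad
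\inf_{C_n\text{ valid}}\mathsf V(C_n)\gtrsim\eps_n^{1+\gamma}+n^{-(1+\nu)/2}.
\]
\end{theorem}

Since $\gamma>1$ implies $\beta\gamma\le1$, every remaining case has $\gamma<1$ and $\beta\gamma>d$. There the rate $\eps_n^\gamma$ need not be minimax, because smoothness can force a better margin exponent than the one assumed. The next result shows that this is the only way in which the exponent can improve.

\begin{theorem}\label{thm:rest}
Let $\beta\gamma>d$ and $\gamma<\gamma'\le1$. The following are equivalent.
\begin{enumerate}
\item[(i)] On every class $\cP(\beta,\gamma)$, some sequence of regions has $\mathsf R(C_n)\lesssim\eps_n^{\gamma'}$.
\item[(ii)] On every class $\cP(\beta,\gamma)$, some sequence of valid regions has $\mathsf V(C_n)\lesssim\eps_n^{1+\gamma'}$.
\item[(iii)] Every class $\cP(\beta,\gamma)$ is contained in a class $\cP(\beta,\gamma')$.
\item[(iv)] On every class $\cP(\beta,\gamma)$, the region $C_n^\beta$ satisfies both bounds.
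\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:d1}
Let $d=1$, $\beta\gamma>1$ and $k=\lfloor1/\gamma\rfloor$. Then every class $\cP(\beta,\gamma)$ is contained in a class $\cP(\beta,1/k)$. For wide classes the minimax rates are therefore $\eps_n^{1/k}$ for $\mathsf R$ and $\eps_n^{1+1/k}$ for $\mathsf V$.
\end{proposition}

For example, with $d=1$, $\beta=3$ and $\gamma=2/3$, the minimax rate is $n^{-3/7}$ rather than $n^{-2/7}$.

\section{Choosing the bandwidth}\label{sec:bw}

A bandwidth chosen in the supremum norm loses a logarithm. We use such a choice only to estimate the volume of $C^*$. We then compare kernel level sets that all have this volume. By \eqref{eq:id}, the better of two such sets is the one with more probability, so the unknown cut-off drops out. The probabilities are compared on a fresh sample, smoothed at the bandwidth of the finer set.

Algorithm 1 takes a confidence exponent $\lambda\ge1$, and $\lambda=1$ suffices for the bounds in expectation. For $n<12$ it returns $\R^d$.

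\begin{center}
\fbox{\parbox{0.93\textwidth}{
\begin{center}\textsf{Algorithm 1: Tuning by Smoothed Comparisons}\end{center}
Split the sample into parts $\mathbf Y_1,\dots,\mathbf Y_4$ of size $m=\lfloor n/4\rfloor$. Let $x_n=(\lambda+1)\log n$ and $\cH=\{h=2^{-j}:j\ge0,\ mh^d\ge\log n\}$. Compute $\hat p_h$, $h\in\cH$, from $\mathbf Y_1$.
\begin{enumerate}
\item Let $\check h$ be the largest $h\in\cH$ such that $\|\hat p_h-\hat p_{h'}\|_\infty\le\sigma_{h'}\log n$ for all $h'\in\cH$ with $h'\le h$. Put $\check p=\hat p_{\check h}$ and $\hat L=1+\|\check p\|_\infty$.
\item Let $v=\mu(\conf(\check p,\mathbf Y_2))$. For $h\in\cH$, let $C_h$ be a set $\{\hat p_h\ge s\}$ with $s>0$ and volume $v$. Discard $h$ if there is no such set.
\item Visit the remaining bandwidths in decreasing order, starting with $D=C_h$ for the largest. At each later $h$, put $w=K_h*(\one_{C_h}-\one_D)$. Replace $D$ by $C_h$ if the average of $w$ over $\mathbf Y_3$ exceeds
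\[
T(w)=\|w\|_2\sqrt{2\hat Lx_n/m}+2\|w\|_\infty x_n/m .
\]
Let $\hat C$ be the final $D$, or $\emptyset$ if every $h$ was discarded.
\item Return $C_n^{\rm ad}=\conf(\check p+2\hat L\,\one_{\hat C},\ \mathbf Y_4)$.
\end{enumerate}}}
\end{center}

The last step makes the region valid. Once the region is built, checking whether it contains a point takes two kernel evaluations of cost $O(n)$.

Adaptation turns out to be free when the band around the contour does not concentrate at a point.

\medskip
\noindent\textbf{Assumption A3.} There are $a,c_1>0$ such that, for every ball $B$ of radius $r$,
\[
\mu(B\cap\{|p-t|\le u\})\le c_1r^au^\gamma\qquad(r^\beta\le u\le u_0).
\]

If $\beta\gamma<d$, then A3 holds automatically with $a=d-\beta\gamma$, because $r^d\le r^{d-\beta\gamma}u^\gamma$. It also holds, with $\gamma=1$ and $a=d-1$, if $d\ge2$, $\beta>1$ and the contour is \emph{regular}, meaning that $\|\nabla p\|$ is bounded away from zero on $\{|p-t|\le u_0\}$. Indeed, on any small ball near the contour one partial derivative stays away from zero, and we can integrate along lines in that direction.

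\begin{theorem}\label{thm:adapt}
The region $C_n^{\rm ad}$ is valid. On a class $\cP(\beta,\gamma)$ let $u_n=\bar\eps_n$. On a subclass satisfying A3, and in particular on the whole class when $\beta\gamma<d$, let $u_n=\eps_n$. In both cases there is a constant $A$ such that, for every density in the class or subclass,
\begin{equation}\label{eq:hp}
\PP\Big(R(C_n^{\rm ad})>A\big(u_n^\gamma+\sqrt{x/n}\big)\Big)\le Ae^{-x}\qquad(1\le x\le\lambda\log n).
\end{equation}
Moreover,
\[
\mathsf R(C_n^{\rm ad})\lesssim u_n^\gamma+n^{-1/2},\qquad \mathsf V(C_n^{\rm ad})\lesssim u_n^{1+\gamma}+n^{-(1+\nu)/2}.
\]
\end{theorem}

Taking $x=\lambda\log n$ in \eqref{eq:hp} gives the bound of \cite{LRW11} without knowledge of $\beta$ and without a lower margin condition. Under A3 it also removes the logarithm from the first term, at the same confidence level. For $\gamma=1$ and $\beta>1$, the proof of Theorem~\ref{thm:lower} gives the lower bounds using only densities with regular contours. So the region is minimax on that subclass when $d\ge2$.

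Without A3 the logarithm cannot be removed in general.

\begin{theorem}\label{thm:price}
Let $(\beta,\gamma)$ be polynomial. There is a density $p_0$, which lies in a class $\cP(\beta',\gamma)$ for every $\beta'$, with the following property. If a sequence of regions satisfies
\[
\E_{p_0}[R(C_n)\wedge1]\lesssim n^{-\zeta}\eps_n^\gamma\quad\text{for some }\zeta>0,
\]
then $\mathsf R(C_n)\gtrsim\bar\eps_n^\gamma$ on wide classes $\cP(\beta,\gamma)$, for large $n$. If the regions are valid, then also $\mathsf V(C_n)\gtrsim\bar\eps_n^{1+\gamma}$.
\end{theorem}

The hypothesis is met by any method that comes within a logarithmic factor of the minimax rate for some smoothness $\beta'>\beta$. Hence Algorithm 1 has the optimal adaptive rate at every polynomial pair. The pairs $\beta=k$, $\gamma=d/k$ with $k\ge d$ even show that the condition $\beta\gamma<d$ cannot be weakened to $\beta\gamma\le d$.

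\section{Conclusion}\label{sec:concl}

Finite sample validity and an unknown cut-off are compatible with the exact minimax rate. An unknown smoothness is also free, unless the band around the contour can concentrate at a point.

Two questions remain open. First, for $d\ge2$, $\gamma<1$ and $\beta\gamma>d$, Theorem~\ref{thm:rest} reduces the minimax exponent to a question about sublevel sets of smooth functions, which we answer only for polynomial pairs. Second, when $\beta\gamma\ge d$ and the pair is not polynomial, we do not know in general whether adaptation requires the logarithm. For $\gamma=1$ this leaves only odd $d\ge3$ with $d\le\beta<d+1$.

\section{Proofs}\label{sec:proofs}

Write $f=p-t$. The letters $A$ and $c$ denote large and small positive constants that may change from line to line. We take $n$ large, since the upper bounds are trivial for bounded $n$. Under A1 the density is $\nu$-H\"older, and so it tends to zero at infinity.

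We use Bernstein's inequality in the following form \cite{Fre75}. If martingale differences are bounded by $b$ and their conditional variances sum to at most $V$, then their sum exceeds $\sqrt{2Vx}+bx$ with probability at most $e^{-x}$.

Let $\delta=P(C)-(1-\alpha)$. By \eqref{eq:id}, $t(\cE\wedge M)=\min(H,Mt-\delta)+\delta$, and $1\le Mt-\delta\le A$. Hence for any random set $C$,
\begin{equation}\label{eq:EH}
\E[H\wedge1]+\E\delta\ \le\ t\,\E[\cE\wedge M]\ \le\ A\,\E[H\wedge1]+\E\delta .
\end{equation}
In view of \eqref{eq:beta} and the definition of validity, the claims about $\mathsf V$ reduce to the same claims about $\E[H\wedge1]$.

\subsection{Preliminaries}

The first lemma shows that smoothness supplies all the lower margin bound that we need.

\begin{lemma}\label{lem:geom}
Assume A1 and A2.
\begin{enumerate}
\item[(a)] For every Borel set $D$ and $0<u\le u_0$, we have $\mu(D)\le c_0u^\gamma+u^{-1}\int_D|f|$.
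\item[(b)] For small $u$, each of $\{0<f<u\}$ and $\{-u<f<0\}$ has volume and probability at least $cu^{1/\nu}$.
\item[(c)] For small $\delta\ge0$, the inequality $P(p\ge s)\le1-\alpha+\delta$ implies $s\ge t-A\delta^\nu$, and $P(p\ge s)\ge1-\alpha-\delta$ implies $s\le t+A\delta^\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), split $D$ according to whether $|f|\le u$. For (b), note that $\mu(C^*)\ge(1-\alpha)/L$. By A2, the compact set $\{f\ge u\}$ has volume at least $c$ for small $u$. Its neighborhood of radius $r=cu^{1/\nu}$ lies in $\{f>0\}$. By the Brunn--Minkowski inequality, this neighborhood adds volume at least $cr$. The same argument applied to $C^*$ handles the other band. On both bands $p\ge t_0/2$. Part (c) follows from (b).
\end{proof}

For a bounded function $q$, define
\[
Z(q)=\int\big(|q-p|-|f|/2\big)_+ .
\]
If $\|q-p\|_\infty\le e\le u_0/2$, the integrand vanishes outside $\{|f|\le2e\}$. Therefore
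\begin{equation}\label{eq:Zsup}
Z(q)\lesssim e^{1+\gamma}.
\end{equation}

\begin{lemma}\label{lem:vol}
Assume A1 and A2, and let $v$ be such that $\eta=|v-\mu(C^*)|$ is small. There is a number $\Delta=\Delta(v)$ with $0\le\Delta\lesssim\eta^\nu$ such that the following hold.
\begin{enumerate}
\item[(a)] If $C=\{q\ge s\}$ has volume $v$, then $H(C)\le3\Delta\eta+2Z(q)$.
\item[(b)] If $C$ is any set of volume $v$ and $0<u\le u_0$, then
\[
R(C)\le\eta+c_0u^\gamma+2H(C)/\max(\Delta,u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geom}(b), there are a level $\tau>0$ and a set $C_v$ of volume $v$, nested with $C^*$, such that $\{p>\tau\}\subseteq C_v\subseteq\{p\ge\tau\}$. Put $\Delta=|\tau-t|$. The points where $p$ lies strictly between $t$ and $\tau$ belong to $C_v\triangle C^*$, which has volume $\eta$. So $\Delta\lesssim\eta^\nu$ by Lemma~\ref{lem:geom}(b). Also $H(C_v)\le\Delta\eta$.

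(a) Among sets of volume $v$, the level set $C$ maximizes the integral of $q$. Together with \eqref{eq:id}, this gives
\[
H(C)-H(C_v)=P(C_v)-P(C)\le\int_{C\triangle C_v}|q-p|\le Z(q)+\tfrac12\big(H(C)+H(C_v)\big).
\]
Rearranging proves (a).

(b) If $\Delta\le u$, use Lemma~\ref{lem:geom}(a). Otherwise let $z$ be the smaller of $\mu(C\setminus C^*)$ and $\mu(C^*\setminus C)$. The larger is $z+\eta$, so $R(C)=2z+\eta$. On the larger of these two sets we have $|f|\ge\Delta$, except on $C_v\triangle C^*$. Hence $H(C)\ge\Delta z$.
\end{proof}

The next lemma describes the effect of calibration.

\begin{lemma}\label{lem:cal}
Assume A1 and A2, and let $\|q-p\|_\infty\le e$. Let $D$ have finite volume, and let $C$ be $D\cup\{q\ge s\}$ or $D\cap\{q\ge s\}$. Put $\delta=|P(C)-(1-\alpha)|$ and $\pi=\delta+|P(D)-(1-\alpha)|$. If $e$ and $\delta$ are small, then
\begin{equation}\label{eq:cal1}
R(C)\le R(D)+A\pi,\qquad H(C)\le H(D)+A(e+\delta^\nu)\pi .
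\end{equation}
If instead $C=\{q\ge s\}$, with $e$ and $\delta$ small, then Lemma~\ref{lem:vol} applies to $v=\mu(C)$, and
\begin{equation}\label{eq:cal2}
\eta\lesssim\delta+Z(q),\qquad H(C)\lesssim\Delta\delta+Z(q).
\end{equation}
\end{lemma}

\begin{proof}
Let $N=(C\triangle C^*)\setminus(D\triangle C^*)$ be the set of new errors. Since $C$ and $D$ are nested, $P(N)\le P(C\triangle D)\le\pi$.

If $C=D\cup\{q\ge s\}$, then $C\supseteq\{p\ge s+e\}$. Lemma~\ref{lem:geom}(c) gives $s+e\ge t-A\delta^\nu$, and on $N$ we have $s-e\le p<t$. If $C=D\cap\{q\ge s\}$, then $C\subseteq\{p\ge s-e\}$. Now $s-e\le t+A\delta^\nu$, and on $N$ we have $t\le p<s+e$. In both cases $|f|\le2e+A\delta^\nu\le t/2$ on $N$. So $\mu(N)\le2\pi/t$, and \eqref{eq:cal1} follows.

For $C=\{q\ge s\}$, apply \eqref{eq:cal1} with $D=\{q\ge t\}$, which has $R(D)\le c_0e^\gamma$. This gives $\eta\le R(C)\lesssim\delta+e^\gamma$, so $\eta$ and $\Delta$ are small. By \eqref{eq:id}, $t\eta\le H(C)+\delta$. Insert this in Lemma~\ref{lem:vol}(a) and absorb the term $3\Delta H(C)/t$ to get \eqref{eq:cal2}.
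\end{proof}

Let $p_h=K_h*p$. Taylor's theorem and the vanishing moments of $K$ give $\|p_h-p\|_\infty\le b_h$, where $b_h$ is a fixed multiple of $h^\beta$.

\begin{lemma}\label{lem:kde}
Assume A1 and A2, and let $m\asymp n$, $m\le n$, $h\le1$ and $mh^d\ge\log n$.
\begin{enumerate}
\item[(a)] With probability at least $1-n^{-\lambda-1}$, we have $\|\hat p_h-p_h\|_\infty\lesssim\sigma_h\sqrt{\log n}$.
\item[(b)] If $h\asymp n^{-1/(2\beta+d)}$, then
\[
\E\int_{|f|\le u_0}\big(|\hat p_h-p|-|f|/2\big)_+\lesssim\eps_n^{1+\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For independent centered variables and $r\ge2$, Rosenthal's inequality \cite{Pin94} bounds $\|\sum X_i\|_r$ by an absolute constant times $\sqrt r(\sum\E X_i^2)^{1/2}+r(\sum\E|X_i|^r)^{1/r}$. The summands of $g(y)=\hat p_h(y)-p_h(y)$ are bounded by $A\sigma_h^2$. Their variances sum to at most $\sigma_h^2V(y)$, where $V=h^dK_h^2*p$ satisfies $\|V\|_\infty+\|V\|_1\le A$. Hence
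\begin{equation}\label{eq:mom}
\E|g(y)|^r\le A^r\big(r^{r/2}\sigma_h^r+r^r\sigma_h^{2r-2}\big)V(y),
\end{equation}
with $A$ independent of $r$.

(a) Take $r=\log n$ and integrate over $y$. Since $\sigma_h^{-2}\le n$ and $r\sigma_h^2\le1$, we get $(\E\|g\|_r^r)^{1/r}\lesssim\sigma_h\sqrt r$. Let $\tilde K$ be a Schwartz function whose Fourier transform equals one on the support of that of $K$. Then $g=\tilde K_h*g$, and H\"older's inequality gives $\|g\|_\infty\lesssim h^{-d/r}\|g\|_r\lesssim\|g\|_r$. Markov's inequality finishes the proof.

(b) Take $r=\gamma+2$ and put $e(y)=|\hat p_h(y)-p(y)|$. By \eqref{eq:mom}, $\E e(y)^r\lesssim\eps_n^r$. The integrand is at most $\min\{e,\ e^r(2/|f|)^{r-1}\}$, so its mean is $\lesssim\eps_n\min(1,\eps_n/|f|)^{\gamma+1}$. Summing over the bands $|f|\asymp2^j\eps_n$ and using A2, we obtain $\eps_n\sum_{j\ge0}2^{-j(\gamma+1)}(2^j\eps_n)^\gamma\lesssim\eps_n^{1+\gamma}$.
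\end{proof}

\subsection{Proof of Theorem~\ref{thm:known}}

Let $\delta=|P(C_n^\beta)-(1-\alpha)|$ and $Z=Z(\hat p_h)$. Outside an event of probability $O(1/n)$, we have $\delta\le n^{-1/4}$ and $\|\hat p_h-p\|_\infty\lesssim\eps_n\sqrt{\log n}$. On the remaining event, $Z$ is bounded and equals the integral in Lemma~\ref{lem:kde}(b). By \eqref{eq:cal2} and Lemma~\ref{lem:vol}(b) with $u=\eps_n$,
\[
R(C_n^\beta)\lesssim\delta+\eps_n^\gamma+Z/\eps_n,\qquad
H(C_n^\beta)\lesssim(\delta+Z)^\nu\delta+Z\lesssim\delta^{1+\nu}+Z .
\]
Take expectations, using \eqref{eq:beta}, Lemma~\ref{lem:kde}(b) and \eqref{eq:EH}. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

The score in the last step is independent of $\mathbf Y_4$, so the region is valid. Let $\delta$ be the sum of the absolute coverage errors of the two conformal regions in Algorithm 1. We work on the event that $\delta\le n^{-1/4}$, that Lemma~\ref{lem:kde}(a) holds for all $h\in\cH$, and that the two concentration bounds in Steps 2 and 3 below hold. Its complement has probability $O(n^{-\lambda})$.

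\paragraph{Step 1: the volume.}
Let $h_1$ be the largest $h\in\cH$ with $b_h\le\frac14\sigma_h\log n$. For $h\le h_1$ we have $\|\hat p_h-p\|_\infty\le\frac12\sigma_h\log n$. Therefore $\check h\ge h_1$, and
\[
\|\check p-p\|_\infty\le\tfrac32\sigma_{h_1}\log n\lesssim\check\eps:=(\log^2n/n)^{\beta/(2\beta+d)} .
\]
In particular $\|p\|_\infty\le\hat L\lesssim1$. By \eqref{eq:cal2} and \eqref{eq:Zsup},
\begin{equation}\label{eq:eta}
\eta=|v-\mu(C^*)|\lesssim\delta+\check\eps^{1+\gamma}.
\end{equation}
Put $\Delta=\Delta(v)$ and $\Lambda=u_n^{1+\gamma}+\Delta\eta$.

\paragraph{Step 2: one good candidate.}
Choose $h_*\in\cH$ with $h_*^\beta\asymp u_n$. The estimate $\hat p_{h_*}$ is uniformly close to $p$, so $\{\hat p_{h_*}\ge t/4\}\supseteq\{p\ge t/2\}$. The latter set has volume greater than $v$, by Lemma~\ref{lem:geom}(b) and \eqref{eq:eta}. The volume of $\{\hat p_{h_*}\ge s\}$ is continuous in $s>0$, so $C_{h_*}$ exists. We claim that $Z(\hat p_{h_*})\lesssim u_n^{1+\gamma}$. By Lemma~\ref{lem:vol}(a), this gives
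\begin{equation}\label{eq:cand}
H(C_{h_*})\lesssim\Lambda .
\end{equation}

If $u_n=\bar\eps_n$, then $\|\hat p_{h_*}-p\|_\infty\lesssim u_n$ and the claim is \eqref{eq:Zsup}.

Now assume A3, with $u_n=\eps_n$. Put $\rho=\eps_n\log n$, $S=\{|f|\le\rho\}$ and $W=|K_{h_*}|*\one_S$. Partition $\R^d$ into cubes of side $h_*$. By A3, each cube meets $S$ in volume $\lesssim h_*^a\rho^\gamma$. Since $K$ decays rapidly, $\|W\|_\infty\lesssim h_*^{a-d}\rho^\gamma$. Also $\|W\|_2^2\le\|W\|_\infty\|W\|_1\lesssim h_*^{a-d}\rho^{2\gamma}$. As $h_*^{-d}/n\asymp\eps_n^2$, we find
\begin{equation}\label{eq:W}
\|W\|_2\sqrt{x_n/m}+\|W\|_\infty x_n/m\lesssim\eps_n\rho^\gamma h_*^{a/2}\log n=o(\eps_n^{1+\gamma}).
\end{equation}
Let $Z_S$ be the integral defining $Z(\hat p_{h_*})$, restricted to $S$. The two agree on our event, because $\|\hat p_{h_*}-p\|_\infty\le\rho/2$. Replacing one observation $Y_i$ by $Y_i'$ changes $Z_S$ by at most $(W(Y_i)+W(Y_i'))/m$. So the Doob martingale differences of $Z_S$ are bounded by $(W(Y_i)+\E W(Y_i))/m$. Their conditional variances sum to at most $4L\|W\|_2^2/m$. Bernstein's inequality, \eqref{eq:W} and Lemma~\ref{lem:kde}(b) give $Z_S\lesssim\eps_n^{1+\gamma}$ with probability at least $1-e^{-x_n}$. This proves the claim.

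\paragraph{Step 3: the comparisons.}
Condition on $\mathbf Y_1$ and $\mathbf Y_2$. For a candidate $D$ and a bandwidth $h$, put $\xi=\one_{C_h}-\one_D$ and $w=K_h*\xi$. There are $O(\log^2n)$ such pairs. By Bernstein's inequality, with probability $1-O(n^{-\lambda})$ the average of each $w$ over $\mathbf Y_3$ is within $T(w)$ of $\int wp=\int\xi p_h$. The two sets have equal volume, so $\int\xi p=H(D)-H(C_h)$ by \eqref{eq:id}. Consequently,
\begin{align}
H(C_h)&\le H(D)+b_h\|\xi\|_1&&\text{if $D$ is replaced,}\label{eq:yes}\\
H(D)&\le H(C_h)+2T(w)+b_h\|\xi\|_1&&\text{if $D$ is kept.}\label{eq:no}
\end{align}
Write $\Sigma=H(D)+H(C_h)$. Lemma~\ref{lem:geom}(a) gives
\begin{equation}\label{eq:xi}
\|\xi\|_1\le c_0u^\gamma+\Sigma/u\qquad(0<u\le u_0).
\end{equation}

Consider the stage $h=h_*$. By Young's inequality, $T(K_h*g)\lesssim\sigma_h\sqrt{\log n}\,\|g\|_1$ for every integrable $g$. If $u_n=\bar\eps_n$, this gives $T(w)\lesssim u_n\|\xi\|_1$. Under A3, split $\xi$ over $S$ and its complement. We have $|K_h*(\xi\one_S)|\le W$ and $\|\xi\one_{S^c}\|_1\le\Sigma/\rho$. So by \eqref{eq:W},
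\[
T(w)\le T(W)+A\eps_n\sqrt{\log n}\,\Sigma/\rho=o(\eps_n^{1+\gamma})+o(1)\Sigma .
\]
In both cases $b_{h_*}\lesssim u_n$. Taking $u$ in \eqref{eq:xi} to be a large multiple of $u_n$, we get
\[
2T(w)+b_{h_*}\|\xi\|_1\le\Sigma/2+Au_n^{1+\gamma}.
\]
After this stage, the current set either is $C_{h_*}$ or satisfies \eqref{eq:no}. By \eqref{eq:cand}, its loss $H$ is at most $A\Lambda$ either way.

The later stages do little harm, because their biases are summable: $\sum_{h<h_*}b_h\le A_1u_n$ for a constant $A_1$. Let $\bar H$ be the largest loss $H$ of a current set from the end of stage $h_*$ onward. Summing \eqref{eq:yes} over the later replacements, and using \eqref{eq:xi} with $u=4A_1u_n$, gives
\[
\bar H\le A\Lambda+A_1u_n\big(c_0u^\gamma+2\bar H/u\big)\le A'\Lambda+\bar H/2 .
\]
Hence $\bar H\lesssim\Lambda$. With Lemma~\ref{lem:vol}(b) we conclude that
\begin{equation}\label{eq:Chat}
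H(\hat C)\lesssim u_n^{1+\gamma}+\eta^{1+\nu},\qquad R(\hat C)\lesssim u_n^\gamma+\eta .
\end{equation}

\paragraph{Step 4: calibration.}
Since $|\check p|<\hat L$, the output is $\hat C\cup\{\check p\ge s\}$ or $\hat C\cap\{\check p\ge s\}$ for some $s$. Apply \eqref{eq:cal1} with $D=\hat C$ and $q=\check p$. By \eqref{eq:id}, \eqref{eq:eta} and \eqref{eq:Chat},
\[
\pi\le\delta+t\eta+H(\hat C)\lesssim\delta+\check\eps^{1+\gamma}.
\]
The ratio $\check\eps/\eps_n$ is a power of $\log n$, and $\delta\le n^{-1/4}$. It follows that
\[
R(C_n^{\rm ad})\lesssim u_n^\gamma+\delta,\qquad H(C_n^{\rm ad})\lesssim u_n^{1+\gamma}+\delta^{1+\nu}+\check\eps\,\delta .
\]
By \eqref{eq:beta}, the first bound gives \eqref{eq:hp} and the bound on $\mathsf R$.

For $\mathsf V$, it remains to check that $\check\eps\,n^{-1/2}\lesssim u_n^{1+\gamma}+n^{-(1+\nu)/2}$. Put $s=\beta/(2\beta+d)$. The inequality is clear if $s>\nu/2$ or $s\gamma<1/2$. Since $\gamma\nu\le1$, the only other case is $(d,\beta,\gamma)=(1,1/2,2)$. There A3 cannot hold: an interval of length $r$ around a contour point lies in a band of width $O(r^{1/2})$, so A3 would give $r\lesssim r^{1+a}$. Thus $u_n=\bar\eps_n$, and $\check\eps\,n^{-1/2}=n^{-3/4}\sqrt{\log n}\le u_n^3$. \qed

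\subsection{Densities for the lower bounds}

We first build functions with a convenient level, and then normalize them so that this level has probability content exactly $1-\alpha$. For $F\ge0$ and $\tau\in[3/4,5/4]$, put $I=\int_{F\ge\tau}F$ and $J=\int F$. Call $(F,\tau)$ a \emph{template} if, for a constant $A_0$ not depending on $n$,
\begin{itemize}
\item $F\in\Sigma(\beta,A_0)$, and $F$ has compact support of volume at most $A_0$;
\item $\mu\{|F-\tau|\le u\}\le A_0u^\gamma$ for $0<u\le1/8$;
\item $J\ge1$ and $I\ge(1-\alpha/2)J$.
\end{itemize}
Put $w=I/(1-\alpha)-J$, so that $\alpha/2\le w\le A_0^2/(1-\alpha)$. Let $G$ be a translate of a fixed smooth compactly supported density, with support disjoint from that of $F$ and so flat that $wG\le1/2$. Then
\[
p=(1-\alpha)(F+wG)/I
\]
is a density with $C^*=\{F\ge\tau\}$ and $t=(1-\alpha)\tau/I$. It lies in every wide class $\cP(\beta,\gamma)$.

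Suppose that two templates share $G$, and that $F=F'$ outside $\{F\ge1/2\}$. On the support of $p$ we have $|p'/p-1|\lesssim|F-F'|+|I-I'|+|J-J'|$. Since $|J-J'|\lesssim\|F-F'\|_2$,
\begin{equation}\label{eq:chi}
\chi^2(P',P)\lesssim\|F-F'\|_2^2+|I-I'|^2 .
\end{equation}
We use the standard fact that $\chi^2(P',P)\lesssim1/n$ implies $\int\min(dP^n,dP'^n)\ge c$; see \cite[Chapter 2]{Tsy09}.

The next lemma is Assouad's argument. Using two copies of the construction keeps the cut-off fixed.

\begin{lemma}\label{lem:assouad}
Let $\phi_1,\dots,\phi_N$ have disjoint supports, on which $F$ and $F+\phi_j$ are at least $1/2$, and let $\|\phi_j\|_2^2\lesssim1/n$. Suppose that $(F_\omega,\tau)$, with $F_\omega=F+\sum_j\omega_j\phi_j$, is a template for every $\omega\in\{0,1\}^N$. Let $D_j\subseteq\{F\ge\tau\}\triangle\{F+\phi_j\ge\tau\}$ be Borel sets and $D=\bigcup_jD_j$. Then every wide class contains densities $p_\omega$, equal on $D$ to $F_\omega$ times a common constant of order one, such that every region satisfies
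\[
\max_\omega\E_\omega\,\mu\big((C_n\triangle C^*_\omega)\cap D\big)\gtrsim\mu(D).
\]
\end{lemma}

\begin{proof}
Let $p_\omega$ come from the template $F_\omega+F_{\mathbf 1-\omega}(\cdot-z)$ at level $\tau$, where $z$ is so large that the two supports are disjoint. Its integrals $I$ and $J$ do not depend on $\omega$. If $\omega$ and $\omega'$ differ only in coordinate $j$, then \eqref{eq:chi} gives $\chi^2\lesssim1/n$, and the two optimal regions are complementary on $D_j$. The two expected losses on $D_j$ therefore add up to at least $c\mu(D_j)$. Sum over $j$ and average over $\omega$.
\end{proof}

We fix three building blocks.
\begin{itemize}
\item The cutoff $\chi:\R^d\to[0,1]$ is smooth, equals one on $[-2,2]^d$ and vanishes outside $[-3,3]^d$.
\item The profile $\psi:\R\to[0,2]$ is nonincreasing and smooth away from zero. It equals $2$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. With $\gamma_1=\max(\gamma,1)$, it satisfies $\psi(r)=1-\operatorname{sgn}(r)|r|^{1/\gamma_1}$ for $|r|\le1/2$.
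\item The frame is $\Psi(y)=\psi(\|y\|-r_0)$, where $r_0$ is a large constant.
\end{itemize}
Because $\gamma\nu\le1$, the frame is $\beta$-H\"older. Also $\mu\{|\Psi-1|\le u\}\lesssim u^{\gamma_1}$. In each construction below, $J\gtrsim r_0^d$ and $J-I\lesssim r_0^{d-1}$ with constants independent of $r_0$. So the last template condition holds once $r_0$ is large. The smoothness condition holds because bumps of height $h^\beta$ and width $h$ with disjoint supports have a sum of bounded $\beta$-H\"older norm. Only the margin condition needs checking, and only for small $u$.

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:price}}

Unless stated otherwise, $h=n^{-1/(2\beta+d)}$.

\paragraph{The term $n^{-1/2}$.}
Let $r_1=r_0+n^{-1/2}$ and
\[
F(y)=\tfrac12\psi(\|y\|-r_0)+\tfrac12\psi(\|y\|-r_1).
\]
Let $\tau_i$ be the value of $F$ at radius $r_i$, for $i=0,1$. Both summands are monotone in $\|y\|$, so $|F(y)-\tau_i|\ge\frac12|\psi(\|y\|-r_i)-1|$. Hence $(F,\tau_0)$ and $(F,\tau_1)$ are templates. Their optimal regions are the balls of radii $r_0$ and $r_1$, whose volumes differ by order $n^{-1/2}$. By \eqref{eq:chi}, $\chi^2\lesssim1/n$. The two-point argument gives $\mathsf R\gtrsim n^{-1/2}$.

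\paragraph{The term $\eps_n^\gamma$ when $\beta\gamma\le d$.}
Let $\rho=h^{\beta\gamma/d}\in[h,1]$ and
\[
F(y)=\chi(y)\Big(1+h^\beta+\sum_{i=1}^d(|y_i|-\rho)_+^\beta\Big)+(1-\chi(y))\Psi(y).
\]
Choose $N\asymp(\rho/h)^d$ disjoint balls of radius $h$ in $[-\rho,\rho]^d$, with centers $z_j$. Put
\[
\phi_j(y)=-h^\beta\psi(4\|y-z_j\|/h-2),\qquad\tau=1 .
\]
The bump $\phi_j$ removes from the level set the ball $D_j$ of radius $h/2$ about $z_j$. So $\mu(D)\asymp\rho^d=\eps_n^\gamma$.

We check the margin condition inside $[-3,3]^d$, since outside this cube $F_\omega=\Psi$. For $u<h^\beta/2$ only the bumps contribute, and they give volume $\lesssim Nh^d(u/h^\beta)^{\gamma_1}\lesssim u^\gamma$. For small $u\ge h^\beta/2$, the band lies in a cube of half-side $\rho+u^{1/\beta}$, whose volume is $\lesssim h^{\beta\gamma}+u^{d/\beta}\lesssim u^\gamma$. Lemma~\ref{lem:assouad} gives $\mathsf R\gtrsim\eps_n^\gamma$.

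\paragraph{The term $\eps_n$ when $\gamma=1$ and $\beta\ge1$.}
Take $F=\Psi$ and $\tau=1$. Choose $N\asymp h^{1-d}$ points $z_j$ on the sphere of radius $r_0$ such that the functions $\phi_j=ch^\beta\chi((\cdot-z_j)/h)$ have disjoint supports. For small $c$, the radial derivative of $F_\omega$ is at most $-1/2$ near the sphere. This gives the margin condition and a regular contour. Each $\phi_j$ adds volume $\asymp h^{\beta+d-1}$ to the level set. Lemma~\ref{lem:assouad} gives $\mathsf R\gtrsim h^\beta=\eps_n$. Together with the previous case, this covers $\gamma=1$ for all $\beta$.

\paragraph{Polynomial pairs.}
Let $g(y)=\sum_iy_i^{k_i}$. By scaling, $\mu\{0<g<s\}=Vs^\gamma$ for a constant $V>0$. Since $\gamma\le1$, the set where $g$ lies in any interval of length $u$ has volume $\lesssim u^\gamma$.

There is an infinitely differentiable template $(F_0,1)$, not depending on $n$, with
\[
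F_0=1+g(\cdot-z_1)\ \text{ near a point }z_1,\qquad F_0=1-g(\cdot-z_2)\ \text{ near a point }z_2 .
\]
If the $k_i$ are even, take $z_1=0$, a distant point $z_2$, a small constant $r_2$, and
\[
F_0=\chi\,(1+g)+(1-\chi)\Psi+\chi\big((\cdot-z_2)/r_2\big)\big(1-g(\cdot-z_2)\big).
\]
If $d=1$ and $k_1$ is odd, take the frame built from a smooth profile equal to $1-r^{k_1}$ on $[-1/2,1/2]$, with $z_1=-r_0$ and $z_2=r_0$.

For any small $h$, put
\[
F_1=F_0-h^\beta\chi\big((\cdot-z_1)/h\big)+h^\beta\chi\big((\cdot-z_2)/h\big).
\]
Outside $[-2h,2h]^d$ we have $|g|\ge2h^\beta$, because $k_i\le\beta$. So outside the two cubes $z_i+[-2h,2h]^d$, the function $F_1-1$ has the sign of $F_0-1$ and at least half its absolute value. Inside these cubes, $F_1-1=\pm(g(\cdot-z_i)-h^\beta)$. Hence $(F_1,1)$ is a template.

The level set loses volume $Vh^{\beta\gamma}$ near $z_1$ and gains the same volume near $z_2$. Since $I=\mu\{F\ge1\}+\int(F-1)_+$, we get $|I_0-I_1|\le\|F_0-F_1\|_1$. By \eqref{eq:chi}, the densities $p_0$ and $p_1$ of the two templates satisfy
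\begin{equation}\label{eq:two}
\chi^2(P_1,P_0)\le Ah^{2\beta+d},\qquad\mu(C_0^*\triangle C_1^*)=2Vh^{\beta\gamma}.
\end{equation}
With $h=n^{-1/(2\beta+d)}$, the two-point argument gives $\mathsf R\gtrsim\eps_n^\gamma$.

\paragraph{Excess volume.}
Lemma~\ref{lem:geom}(a) with $u=c(R\wedge1)^{1/\gamma}$ gives
\begin{equation}\label{eq:HR}
H\wedge1\gtrsim(R\wedge1)^{1+1/\gamma}.
\end{equation}
By Jensen's inequality and \eqref{eq:EH}, valid regions therefore have $\mathsf V\gtrsim\eps_n^{1+\gamma}$. A class $\cP(\beta,\gamma)$ contains the class $\cP(\beta,1/\nu)$ with the same constants. On the smaller class, the bound $\mathsf R\gtrsim n^{-1/2}$ and \eqref{eq:HR} with exponent $1/\nu$ give $\mathsf V\gtrsim n^{-(1+\nu)/2}$. This proves Theorem~\ref{thm:lower}. \qed

\paragraph{Proof of Theorem~\ref{thm:price}.}
The density $p_0$ above is smooth, compactly supported and independent of $n$. In \eqref{eq:two} take $h=(\kappa\log n/n)^{1/(2\beta+d)}$ with $A\kappa=\zeta/2$. Then $1+\chi^2(P_1^n,P_0^n)\le n^{\zeta/2}$.

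Let $E$ be the event $\mu(C_n\triangle C_0^*)\ge Vh^{\beta\gamma}$. By the hypothesis and Markov's inequality, $P_0^n(E)\lesssim n^{-\zeta}$. The Cauchy--Schwarz inequality then gives $P_1^n(E)\lesssim n^{-\zeta/4}$. Outside $E$ we have $\mu(C_n\triangle C_1^*)\ge Vh^{\beta\gamma}\asymp\bar\eps_n^\gamma$. This proves the bound on $\mathsf R$. The bound on $\mathsf V$ follows from \eqref{eq:HR} and \eqref{eq:EH}. \qed

\subsection{Proofs of Theorem~\ref{thm:rest} and Proposition~\ref{prop:d1}}

\begin{proof}[Proof of Theorem~\ref{thm:rest}]
Here $\beta>1$ and $\gamma'\le1$, so Theorem~\ref{thm:known} shows that (iii) implies (iv). Clearly (iv) implies (i) and (ii). We show that each of (i) and (ii) implies (iii).

Fix a class $\cP(\beta,\gamma)$ and a density $p$ in it. Put $\eps=\eps_n=h^\beta$ and $S=\{|p/t-1|\le\eps\}$. Let $\Gamma$ be smooth and nondecreasing, equal to zero on $[0,1/4]$ and to the identity on $[1/2,\infty)$. Define $F=\Gamma(p/t)+\Psi(\cdot-z)$, with $z$ chosen so that the two supports are disjoint. The first support is compact and has volume at most $4/t_0$. We have $\mu\{|F-1|\le u\}\lesssim u^\gamma$ for $u\le1/4$.

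The cubes $y+[-2h,2h]^d$ with $y\in4h\mathbb Z^d$ cover $\R^d$. Divide them into $2^d$ families whose centers have spacing $8h$. One family covers at least a fraction $2^{-d}$ of $S$. Let $z_j$ be the centers of its cubes that meet $S$, let $D_j$ be the intersections of these cubes with $S$, and put $\phi_j=5\eps\chi((\cdot-z_j)/h)$.

It remains to choose the level $\tau$. Let $\tau$ be uniform on $[1+2\eps,1+3\eps]$, and let $\tilde F$ be either $F$ or $F+\sum_j\phi_j$. For $u\ge\eps$,
\begin{equation}\label{eq:incl}
\{|\tilde F-\tau|\le u\}\subseteq\{|F-1|\le4u\}.
\end{equation}
By Fubini's theorem, $\E_\tau\,\mu\{|\tilde F-\tau|\le2^{-i}\eps\}\lesssim2^{-i}\eps^\gamma$ for $i\ge0$. Since $\gamma<1$,
\[
\E_\tau\sum_{i\ge0}(2^{-i}\eps)^{-\gamma}\,\mu\{|\tilde F-\tau|\le2^{-i}\eps\}\lesssim\sum_{i\ge0}2^{-i(1-\gamma)}\lesssim1 .
\]
So there is a value of $\tau$ at which both choices of $\tilde F$ satisfy the margin condition for $u\le\eps$. For larger $u$ the condition follows from \eqref{eq:incl}. At each point, $F_\omega$ equals one of these two functions. Hence every $(F_\omega,\tau)$ is a template, with a constant that depends only on the original class.

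On $D_j$ we have $F\le\tau-\eps$ and $F+\phi_j\ge\tau+\eps$. Lemma~\ref{lem:assouad} and \eqref{eq:EH} now give a class $\cP'(\beta,\gamma)$, independent of $p$ and $n$, on which
\[
\inf_{C_n}\mathsf R(C_n)\gtrsim\mu(S),\qquad\inf_{C_n\text{ valid}}\mathsf V(C_n)\gtrsim\eps_n\,\mu(S).
\]
Applying (i) or (ii) to this class yields $\mu\{|p-t|\le t\eps_n\}\lesssim\eps_n^{\gamma'}$ for all large $n$, uniformly in $p$. Since $\eps_{n+1}/\eps_n\to1$, this is A2 with exponent $\gamma'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:d1}]
The conditions $\gamma\nu\le1<\beta\gamma$ give $\gamma\le1$ and $1\le k<\beta$. Put $\beta'=\min(\beta,k+1)$, so that $\beta'>1/\gamma$.

Suppose that $|f^{(j)}(y)|\le\delta\le1$ for $j=0,\dots,k$ at some point $y$. By Taylor's theorem, $|f|\le A\delta$ within distance $\delta^{1/\beta'}$ of $y$. Then A2 gives $\delta^{1/\beta'}\lesssim\delta^\gamma$, which is false for small $\delta$. Hence there is a constant $\delta_0>0$ with $\max_{0\le j\le k}|f^{(j)}(y)|\ge\delta_0$ for every $y$.

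Cut $\R$ into intervals of a fixed small length, on which each of $f,\dots,f^{(k)}$ oscillates by at most $\min(\delta_0/2,t_0/4)$. On each interval, some $|f^{(j)}|$ is at least $\delta_0/2$ throughout. Let $u<\min(\delta_0,t_0)/2$. An interval that meets $\{|f|\le u\}$ must have $j\ge1$. It also has probability at least $c$, so the number of such intervals is bounded.

The sublevel set lemma \cite{CCW99} states that if $|f^{(j)}|\ge\delta$ on an interval, then $\{|f|\le u\}$ has measure at most $A_j(u/\delta)^{1/j}$ in that interval. Summing over the intervals gives $\mu\{|f|\le u\}\lesssim u^{1/k}$, which proves the inclusion.

Conversely, $\cP(\beta,1/k)\subseteq\cP(\beta,\gamma)$ with the same constants, and $(\beta,1/k)$ is polynomial. The rates follow from Theorems~\ref{thm:known} and~\ref{thm:lower}.
\end{proof}

\end{document}
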